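# Which quantum flag manifolds have a Dolbeault or de Rham complex?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Drinfeld–Jimbo quantum flag manifolds whose Dolbeault complex has a covariant quantization, and all whose de Rham complex has a covariant $*$-quantization. In type $A$ both always exist. In types $G_2,F_4,E_8$ neither ever exists. The obstruction is semiclassical, and we construct a quantization in every case it allows. We also prove a conjecture of Matassa on quantized nilradicals.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra with Dynkin diagram $I$, numbered as in Bourbaki. A nonempty subset $\Sigma\subseteq I$ gives a decomposition $\mathfrak g=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n$, where $\mathfrak l$ has simple roots $I\setminus\Sigma$. It also gives a quantum flag manifold $\mathcal O_q(G/L)$. A basic open problem is whether the Dolbeault and de Rham complexes deform along with the functions, covariantly and with the classical dimension in every degree.

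### Known results

* Heckenberger and Kolb [HK] constructed both complexes when $\Sigma$ is a single cominuscule node, the *irreducible* case.
* Ó Buachalla and Somberg [OS] constructed Dolbeault complexes in type $A$. Carotenuto, Ó Buachalla and Pagani treated the full flag manifold of type $B_2$, as reported in [CHP].
* Carotenuto, Ó Buachalla and Razzaq [COR] constructed a de Rham $*$-calculus for $SU_3/T$. To my knowledge this is the only non-irreducible case known.
* Matassa [Ma] constructed first-order calculi from quantized nilradicals outside types $F_4,E_7,E_8$. He conjectured that this restriction is unnecessary.
* Carotenuto, Hohlweg and Papi [CHP] showed that Lusztig's root vectors define a first-order calculus exactly when the reduced word comes from a chain of cominuscule nodes. No such word exists in types $G_2,F_4,E_8$.

The last result concerns one family of candidates and does not exclude other calculi. We make no assumption on the form of the calculus, and we treat all $\Sigma$ and all degrees.

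### New results

Call a node of a connected diagram **admissible** if it is cominuscule (has coefficient $1$ in the highest root), or if it is node $1$ of $C_n$ with $n\ge2$. We regard $B_2$ as $C_2$. A **tower** is an ordering $i_1,\dots,i_r$ of $\Sigma$ such that each $i_k$ is admissible in its component of $I\setminus\{i_1,\dots,i_{k-1}\}$.

A *quantization* is a flat covariant formal deformation as a differential graded algebra; see Section 2.

**Theorem A.** *The Dolbeault complex has a quantization if and only if $\Sigma$ has a tower. Explicitly:*

| Type | Sets $\Sigma$ having a tower |
|---|---|
| $A_n$ | all |
| $B_n$, $n\ge3$ | $\{1,\dots,k\}$, and $\{1,\dots,n-2,n\}$ |
| $C_n$, $n\ge2$ | $\{1,\dots,k\}$, and all sets containing $n$ |
| $D_n$, $n\ge4$ | $\{1,\dots,k\}$, and all sets meeting $\{n-1,n\}$ |
| $E_6$ | subsets of $\{1,6\}$, and all sets containing $\{1,2\}$, $\{1,3\}$, $\{2,6\}$ or $\{5,6\}$ |
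| $E_7$ | $\{7\}\cup\Sigma'$, with $\Sigma'$ empty or in the $E_6$ list |
| $G_2,F_4,E_8$ | none |

*A tower is also necessary for any quantization of the de Rham complex.*

**Theorem B.** *The de Rham complex has a $*$-quantization if and only if one of the following holds:*

1. *$\mathfrak g$ has type $A$;*
2. *$\Sigma$ is a single admissible node;*
3. *$\mathfrak g=D_n$ and $\Sigma$ consists of two of the nodes $1,n-1,n$;*
4. *$\mathfrak g=E_6$ and $\Sigma=\{1,6\}$.*

**Theorem C**, stated in Section 6, proves Matassa's conjecture. We also find all semiclassical limits of quantized Dolbeault complexes (Proposition 10). For the full flag manifold of type $A_n$ they are counted by the Catalan number $\frac1{n+1}\binom{2n}{n}$.

The non-existence statements concern calculi whose classical limit is the classical complex. We do not classify de Rham quantizations without a $*$-structure, and we do not claim uniqueness beyond semiclassical order.

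### Method

We follow the idea of Majid and Williams [MW], building on [BM, MT]. One replaces a covariant calculus by a contravariant connection covariant under a Poisson–Lie group, and uses covariance to reduce it to a product on one fibre. We do this on the bundle $G\to G/L$ and add the constraint coming from $2$-forms, which is the vanishing of Hawkins' metacurvature [Ha]. The resulting equation can be solved completely.

## 2. Conventions

**Classical objects.** Let $\Phi$ be the root system, $\theta$ the highest root, and $\Psi$ the set of roots of $\mathfrak n$. Write $[\beta]_i$ for the coefficient of $\alpha_i$ in $\beta$. The *degree* of $\beta$ is $\sum_{i\in\Sigma}[\beta]_i$. Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant form, and choose root vectors with $(e_\alpha,e_{-\alpha})=1$.

Let $G$ be simply connected. The affine variety $X=G/L$ is the complexification of the compact flag manifold. Consider the relative Chevalley–Eilenberg complex
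$$\Omega_{\mathfrak q}=\operatorname{Hom}_{\mathfrak l}\big(\Lambda(\mathfrak q/\mathfrak l),\mathcal O(G)\big).$$
For $\mathfrak q=\mathfrak g$ it is the **de Rham complex** of $X$. For $\mathfrak q=\mathfrak l\oplus\mathfrak n^-$ it is the **Dolbeault complex**.

**Quantum objects.** Put $R=\mathbb C[[\hbar]]$, $\mathbb K=\operatorname{Frac}R$ and $q=e^\hbar$. Let $U\subset U_q(\mathfrak g)$ be the $R$-algebra generated by $E_i,F_i,K_i^{\pm1}$ and $(K_i-1)/\hbar$, with
$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i .$$
The $*$-structure is $E_i^*=K_iF_i$, $K_i^*=K_i$, $\hbar^*=\hbar$. We write $U^\pm$, $U^{\ge0}$, $U^{\le0}$ for the usual subalgebras. Omitting $E_i,F_i$ for $i\in\Sigma$ gives the Levi Hopf subalgebra $H$.

We use the following standard facts; see [CP, Ja, KS] for background.

* $U/\hbar U=U(\mathfrak g)$, $H/\hbar H=U(\mathfrak l)$, and $\bigcap_n\hbar^nU=0$.
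* Call a module over $U$ or $H$ a *lattice* if it is a type 1 weight module, free of finite rank over $R$. Lattices decompose in the same way as their reductions modulo $\hbar$. Hom between lattices commutes with reduction, and short exact sequences of lattices split.

Let $A$ be the algebra of matrix coefficients of $U$-lattices, so that $A/\hbar A=\mathcal O(G)$. It has commuting actions $(u\triangleright a)(u')=a(u'u)$ and $(a\triangleleft u)(u')=a(uu')$. Its involution satisfies $(u\triangleright a)^*=S(u)^*\triangleright a^*$. The quantum flag manifold is the algebra $B$ of invariants of $H$ under $\triangleright$.

**Definition.** A *quantization* of $\Omega_{\mathfrak q}$ is a torsion-free differential graded $R$-algebra $\Omega$ with $\Omega^0=B$ such that:

* $\triangleleft$ extends to a graded $U$-module algebra structure commuting with $d$;
* $B/\hbar B=\mathcal O(X)$ extends to an isomorphism $\Omega/\hbar\Omega\cong\Omega_{\mathfrak q}$ of differential graded algebras.

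It is a *$*$-quantization* if $*$ extends to a graded anti-involution commuting with $d$.

## 3. The semiclassical equation

Fix a quantization. The graded commutator divided by $\hbar$ gives a graded Poisson bracket on $\Omega_{\mathfrak q}$, of which $d$ is a derivation. As in [MW], covariance becomes
$$\{\alpha,\beta\}\triangleleft\xi=\{\alpha\triangleleft\xi,\beta\}+\{\alpha,\beta\triangleleft\xi\}+(\alpha\triangleleft\delta^1_\xi)(\beta\triangleleft\delta^2_\xi),\qquad \xi\in\mathfrak g, \tag{1}$$
where $\delta$ is the cobracket.

On functions the bracket is the restriction of the standard Poisson–Lie bracket $\{\,,\}_G$, which vanishes at the identity $e$. Rescale all brackets by one nonzero constant so that its linearization at $e$ is the Lie algebra $\mathfrak g_*=(\mathfrak g,[\,,]_*)$, where
$$[x,y]_*=[x,J_+y]+[J_-x,y].$$
Here $J_+$ equals $1,\frac12,0$ on the positive root spaces, the Cartan subalgebra and the negative root spaces respectively, and $J_-=J_+-1$. The maps $J_\pm:\mathfrak g_*\to\mathfrak b^\pm$ are Lie homomorphisms, and the adjoint of $J_-$ is $-J_+$.

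Let $W=(\mathfrak q/\mathfrak l)^*$. Thus $W=\mathfrak n$ in the Dolbeault case and $W=\mathfrak n\oplus\mathfrak n^-$ in the de Rham case. Let $p:\mathfrak g\to W$ be the projection. We regard forms as elements of $\mathcal E=\mathcal O(G)\otimes\Lambda W$.

### The module on the fibre

The full differential at $e$ of $f\in\mathcal O(X)$ is an element $x$ of the subalgebra $\mathfrak a=\mathfrak n\oplus\mathfrak n^-$ of $\mathfrak g_*$. For a $1$-form $\omega$, the value $\{f,\omega\}(e)$ depends only on $x$ and $w=\omega(e)$. Denote it by $xw$.

The Jacobi identity makes $W$ an $\mathfrak a$-module. The identity $d\{f,g\}=\{df,g\}+\{f,dg\}$ gives $p[x,y]_*=x(py)-y(px)$. Hence
$$M=\mathbb Cv\oplus W,\qquad xv=px,$$
is an $\mathfrak a$-module.

For $\xi\in\mathfrak l$ we have $\delta\xi\in\Lambda^2\mathfrak l$, so the last term of (1) vanishes at $e$ when $\alpha$ is a function on $X$. The action is therefore $\mathfrak l$-equivariant, with $v$ invariant.

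If $x\in\mathfrak n$ and $y\in\mathfrak n^-$ have degrees $1$ and $-1$, then $xyv\in W$ has degree $0$, so it vanishes. Such elements generate $\mathfrak n$ and $\mathfrak n^-$, which commute in $\mathfrak g_*$. Hence $\mathfrak n\mathfrak n^-v=0$. In other words, $\mathfrak n^-$ kills $\mathfrak n\subseteq W$, and $\mathfrak n$ kills $W\cap\mathfrak n^-$.

We now extend the action to $\mathfrak g_*$. The space $M_+=\mathbb Cv\oplus\mathfrak n$ is an $(\mathfrak l\oplus\mathfrak n)$-module, with $\mathfrak l$ acting by the adjoint action and killing $v$. In the de Rham case $M_-=\mathbb Cv\oplus\mathfrak n^-$ is likewise an $(\mathfrak l\oplus\mathfrak n^-)$-module, with $y\in\mathfrak n^-$ acting by $m\mapsto-ym$. Let $\mathfrak g_*$ act on $M_\pm$ through $J_\pm$.

Then $M$ is $M_+$ in the Dolbeault case. In the de Rham case it is the submodule of $M_+\oplus M_-$ spanned by $(v,v)$ and $W$. In both cases this extends the action of $\mathfrak a$, and $\xi v=p\xi$ for all $\xi\in\mathfrak g_*$.

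### The equation

Choose dual bases $X_a,\xi^a$ of $\mathfrak g$ and put
$$\Gamma_x(m,m')=\sum_{a,b}(x,[X_a,X_b])\;\xi^am\wedge\xi^bm'\in\Lambda^2W .$$

**Proposition 1.** *There is a symmetric bilinear map $\Pi:M\times M\to\Lambda^2W$ with $\Pi(v,v)=0$ and*
$$\Pi(xm,m')+\Pi(m,xm')-x\,\Pi(m,m')=\Gamma_x(m,m')\qquad(x\in W,\ m,m'\in M). \tag{2}$$

*Proof.* Let the $X_a$ act on $\mathcal O(G)$ as left-invariant vector fields. A symmetric map $\Pi:W\times W\to\Lambda^2W$ defines a graded skew biderivation of $\mathcal E$ by
$$\{f,g\}'=\{f,g\}_G,\qquad \{f,w\}'=\sum_a(X_af)\,\xi^aw,\qquad \{w,w'\}'=\Pi(w,w').$$
It satisfies (1), as one checks on generators.

For a function and a $1$-form on $X$, the brackets $\{\,,\}$ and $\{\,,\}'$ agree at $e$. So for two $1$-forms their difference at $e$ is $\mathcal O(X)$-bilinear, and depends only on the values of the forms at $e$. Choose $\Pi$ so that this difference vanishes.

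The two brackets now agree at $e$ on all of $\Omega_{\mathfrak q}$. By (1) their difference is $\mathfrak g$-equivariant, so all its derivatives at $e$ vanish too. Thus the brackets coincide on $\Omega_{\mathfrak q}$, and we drop the prime.

The differential is the restriction of the odd derivation of $\mathcal E$ given by
$$df=\sum_a(X_af)\,p\xi^a,\qquad dw=-\tfrac12\Gamma_w(v,v).$$
Set $\Pi(v,v)=0$ and $\Pi(v,w)=-dw$. Then (2) holds for $m=m'=v$.

Take $f\in\mathcal O(X)$ with full differential $x$ at $e$, and consider on $\mathcal E$
$$D_1(\alpha)=d\{f,\alpha\}-\{df,\alpha\}-\{f,d\alpha\},$$
$$D_2(\alpha,\beta)=\{f,\{\alpha,\beta\}\}-\{\{f,\alpha\},\beta\}-\{\alpha,\{f,\beta\}\}.$$
These are derivations in each argument, and they vanish on $\Omega_{\mathfrak q}$. For $g\in\mathcal O(G)$ with differential $y$ at $e$,
$$D_1(g)(e)=([x,y]_*-xy+yx)v=0,\qquad D_2(g,w)(e)=(xy-yx-[x,y]_*)w=0 .$$
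Also $D_2$ vanishes on pairs of functions. Every $w\in W$ is the value at $e$ of a $1$-form on $X$. It follows that $D_1(w)(e)=0$ and $D_2(w,w')(e)=0$.

Expand these two expressions. The second derivatives of $f$ combine into $([X_a,X_b]f)(e)=(x,[X_a,X_b])$, and we get
$$0=\Gamma_x(v,w)+d(xw)-\Pi(x,w)-x\,dw,$$
$$0=x\Pi(w,w')-\Pi(xw,w')-\Pi(w,xw')+\Gamma_x(w,w').$$
These are the remaining cases of (2). ∎

## 4. A tower is necessary

Write $x\circ y$ for the action of $x\in\mathfrak n$ on $y\in\mathfrak n\subset M$. Then $x\circ y-y\circ x=[x,y]$. By torus equivariance, $e_\beta\circ e_\gamma=0$ unless $\beta+\gamma$ is a root. In that case
$$e_\beta\circ e_\gamma=c(\beta,\gamma)[e_\beta,e_\gamma],\qquad c(\beta,\gamma)+c(\gamma,\beta)=1 .$$

In this section restrict $\Pi$ to $\mathbb Cv\oplus\mathfrak n$ and project its values to $\Lambda^2\mathfrak n$. Take $x=e_\sigma$ with $\sigma\in\Psi$, and $m,m'\in M_+$ of weights $\mu,\mu'$. Equation (2) reads
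$$\begin{aligned}\Pi(xm,m')+\Pi(m,xm')-x\Pi(m,m')={}&\tfrac12(\sigma,\mu')\,xm\wedge m'-\tfrac12(\sigma,\mu)\,m\wedge xm'\\&+\sum_{\beta+\gamma=\sigma}(x,[e_{-\beta},e_{-\gamma}])\,e_\beta m\wedge e_\gamma m' ,\end{aligned}\tag{3}$$
where the sum is over ordered pairs of positive roots. In particular,
$$2\,\Pi(v,e_\sigma)=\sum_{\beta+\gamma=\sigma,\ \beta,\gamma\in\Psi}(e_\sigma,[e_{-\beta},e_{-\gamma}])\,e_\beta\wedge e_\gamma . \tag{4}$$

**Restriction.** Let $Q'$ be a subgroup of the root lattice. The projection of $\Lambda^2\mathfrak n$ onto the wedges of root vectors with both roots in $Q'$ commutes with $e_\sigma$ for $\sigma\in Q'$. So (3) and (4) remain true, with $\Pi$ projected, when only roots in $Q'$ are kept.

**Lemma 2.** *If $\beta,\gamma\in\Psi$, $\beta+\gamma\in\Phi$ and $\beta-\gamma\notin\Phi$, then $c(\beta,\gamma)\in\{0,1\}$.*

*Proof.* We have $(\beta,\gamma)<0$. By symmetry assume that $\beta$ is at least as long as $\gamma$. Put $k=\frac12(\beta,\gamma)$. Then $(\beta,\beta)=-4k$ and $2\beta+\gamma\notin\Phi$.

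Restrict to $\mathbb Z\beta+\mathbb Z\gamma$. It contains no root $a\beta-b\gamma$ with $a,b>0$. Indeed, such a root pairs positively with $\beta$ and negatively with $\gamma$, so one could lower $a$ and $b$ step by step and reach $\beta-\gamma$. Hence $\beta,\gamma$ are the simple roots of this subsystem.

Put $x=e_\beta$, $y=e_\gamma$ and $z=x\circ y=c[x,y]$. Then $x\circ x=x\circ z=0$. Since $([x,y],[e_{-\beta},e_{-\gamma}])=(\beta,\gamma)$, equation (4) gives
$$\Pi(v,y)=0,\qquad \Pi(v,z)=2kc\,x\wedge y.$$
Apply (3) with $(m,m')=(v,y)$, $(v,z)$ and $(x,y)$ in turn. This gives
$$\Pi(x,y)=k(1-2c)\,x\wedge y,\qquad \Pi(x,z)=k(2c-1)\,x\wedge z,\qquad \Pi(x,z)=k(3-2c)\,x\wedge z .$$
Thus $(c-1)\,x\wedge z=0$, that is, $c(c-1)=0$. ∎

**Proposition 3.** *There is a tower such that, for $\beta,\gamma\in\Psi$,*
$$e_\beta\circ e_\gamma=\frac{[\gamma]_i}{[\beta+\gamma]_i}\,[e_\beta,e_\gamma], \tag{5}$$
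*where $i$ is the first node of the tower with $[\beta+\gamma]_i>0$.*

*Proof.* **Step 1: a map to the adjoint module.** Put $n_j=\langle\theta,\alpha_j^\vee\rangle$. The functional on $M_+$ dual to $e_\theta$ is killed by $e_{\alpha_j}^{\,n_j+1}$ for every $j\in I$, because $\theta-(n_j+1)\alpha_j$ is not a weight of $\mathfrak g$. Together with its weight, these are the defining relations of the lowest weight vector of $\mathfrak g^*$ as a $\mathfrak b^+$-module [Hu, §21.4]. Dualizing, we get a nonzero $\mathfrak b^+$-map $\phi:M_+\to\mathfrak g$.

Since $v$ generates $M_+$, the vector $h=\phi(v)$ is a nonzero element of the Cartan subalgebra. For $j\notin\Sigma$ we have $e_{\alpha_j}v=0$, so $\alpha_j(h)=0$. For $x,y\in\mathfrak n$ we have $[x\circ y,h]=[x,[y,h]]$. Hence
$$c(\beta,\gamma)\,(\beta+\gamma)(h)=\gamma(h). \tag{6}$$
By Lemma 2,
$$\beta(h)\gamma(h)=0\quad\text{whenever }\beta,\gamma\in\Psi,\ \ \beta+\gamma\in\Phi,\ \ \beta-\gamma\notin\Phi. \tag{7}$$

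**Step 2: $h$ is a multiple of a fundamental coweight.** Otherwise choose distinct nodes $i,j$ at minimal distance with $\alpha_i(h)\alpha_j(h)\ne0$. Let $\gamma=\alpha_j$, and let $\beta$ be the sum of the other simple roots on the path from $i$ to $j$. This pair violates (7). So after scaling, $\beta(h)=[\beta]_i$ for some $i\in\Sigma$.

**Step 3: $i$ is admissible.** Suppose that $i$ is not cominuscule. Then two roots containing $\alpha_i$ add up to a root. In the simply laced case this violates (7). The following pairs also violate (7).

| Type and node | $\beta$ | $\gamma$ |
|---|---|---|
| $B_n$ or $C_n$, $2\le i\le n-1$ | $\epsilon_1-\epsilon_n$ | $\epsilon_2+\epsilon_n$ |
| $F_4$, $i\le3$ | $1120$ | $1222$ |
| $F_4$, $i=4$ | $0001$ | $1231$ |
| $G_2$, $i=2$ | $\alpha_2$ | $3\alpha_1+\alpha_2$ |

It remains to exclude node $n$ of $B_n$ for $n\ge3$, and node $1$ of $G_2$. In both cases $(\alpha_i,\theta)=0$. So for $x=e_{\alpha_i}$ and $m'=e_\theta$ the right side of (3) vanishes. Taking $m=v$ and then $m=x$ gives
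$$x^2\,\Pi(v,e_\theta)=0 .$$

By (6), $x$ kills $e_\beta$ when $[\beta]_i=0$. It also kills $e_\beta$ when $[\beta]_i=[\theta]_i$. So only one unordered pair in (4) can contribute, and its coefficient in (4) is nonzero.

* In $B_n$ the pair is $\{\epsilon_1,\epsilon_2\}$. By (6), $x^2(e_{\epsilon_1}\wedge e_{\epsilon_2})=2\,xe_{\epsilon_1}\wedge xe_{\epsilon_2}\neq0$.
* In $G_2$ the pair is $\{\alpha_1+\alpha_2,\,2\alpha_1+\alpha_2\}$. Put $y=e_{\alpha_1+\alpha_2}$. By (6), $x^2(y\wedge xy)=xy\wedge x^2y\ne0$.

Both cases are contradictory, so $i$ is admissible.

**Step 4: induction.** Equation (6) gives (5) whenever $[\beta+\gamma]_i>0$. Steps 1–3 used only the module $M_+$ and equation (3). By restriction they apply to each component of $I\setminus\{i\}$ that meets $\Sigma$. Induction on the rank finishes the proof. ∎

This proves the necessity statements of Theorem A. Its table follows by deleting admissible nodes one at a time.

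## 5. Necessity in Theorem B

**Lemma 4.** *For a $*$-quantization of the de Rham complex, the product $\circ$ is associative.*

*Proof.* We now use the full map $\Pi:S^2M\to\Lambda^2W$. Write $m_\pm$ for the images of $m$ in $M_\pm$. Define $\mathfrak g_*$-maps into $M_+\otimes M_-$ by
$$\pi_\wedge(w\wedge w')=w_+\otimes w'_--w'_+\otimes w_-,\qquad \pi_S(mm')=m_+\otimes m'_-+m'_+\otimes m_- .$$
Then $\pi_\wedge\Gamma_x=g_x\pi_S$, where $g_x=\sum(x,[X_a,X_b])\,J_+\xi^a\otimes J_-\xi^b$.

Let $\rho=\sum_aJ_+\xi^a\otimes X_a\in\mathfrak b^+\otimes\mathfrak b^-$. We claim that
$$g_x=[J_+x\otimes1+1\otimes J_-x,\ \rho].$$
Identify $a\otimes b$ with the operator $y\mapsto(b,y)a$. The left side becomes $y\mapsto J_+[x,J_+y]$. The right side becomes $y\mapsto[J_+x,J_+y]-J_+[J_-x,y]$. These agree because $J_+$ is a homomorphism.

By (2), the map $\Theta=\pi_\wedge\Pi+\rho\,\pi_S$ is therefore $\mathfrak a$-equivariant. Moreover
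$$\Theta(v^2)=-2\sum_{\alpha\in\Psi}e_\alpha\otimes e_{-\alpha}.$$

Take root vectors $x,y\in\mathfrak n$ and $z\in\mathfrak n^-$. Put $u=xy-x\circ y\in U(\mathfrak n)$. Then $uv=0$, so $u(v^2)$ lies in $S^2\mathfrak n$ and is killed by $z$. Applying $\Theta$ gives $\sum_\alpha ue_\alpha\otimes ze_{-\alpha}=0$. The first factors have distinct weights, so each summand vanishes.

Suppose that $ue_\alpha\neq0$. Then $\mathfrak n^-e_{-\alpha}=0$. The involution sends $\{f,\omega\}$ to a nonzero constant times $\{f^*,\omega^*\}$. At $e$ it is conjugation for the compact form, which exchanges opposite root spaces. Hence $\mathfrak n\circ e_\alpha=0$, contradicting $ue_\alpha\ne0$. So $u$ kills $\mathfrak n$, which is associativity. ∎

Now suppose that $\mathfrak g$ is not of type $A$ and $|\Sigma|\ge2$. Let $i$ be the first node of the tower.

If $i$ is node $1$ of $C_n$, take $x=e_{2\epsilon_2}$ and $y=e_{\alpha_1}$. Both lie in $\mathfrak n$. By (5), $(x\circ y)\circ y\ne0=x\circ(y\circ y)$, so this case is excluded.

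Up to diagram symmetry, the other cases are as follows.

| Type, $i$ | $\beta$ | $\gamma$ | Remaining options for $\Sigma\setminus\{i\}$ |
|---|---|---|---|
| $B_n$, $1$ | $\epsilon_2$ | $\epsilon_2$ | none |
| $C_n$, $n$ | $\epsilon_1-\epsilon_n$ | $\epsilon_1-\epsilon_n$ | none |
| $D_n$, $1$ | $\epsilon_2-\epsilon_n$ | $\epsilon_2+\epsilon_n$ | $\{n-1\}$, $\{n\}$ |
| $D_n$, $n$ | $\epsilon_1-\epsilon_{n-1}$ | $\epsilon_2-\epsilon_n$ | $\{1\}$, $\{n-1\}$ |
| $E_6$, $1$ | $011211$ | $011110$ | $\{6\}$ |
| $E_7$, $7$ | $1123210$ | $1111110$ | none |

In each row $[\beta]_i=[\gamma]_i=0$, the sum $\alpha_i+\gamma$ is a root, $\alpha_i+\gamma+\beta=\theta$, and $\beta+\gamma\notin\Phi$. If both $\beta$ and $\gamma$ lay in $\Psi$, then (5) would give
$$e_\beta\circ(e_\gamma\circ e_{\alpha_i})\ne0=(e_\beta\circ e_\gamma)\circ e_{\alpha_i}.$$
So $\Sigma$ misses the support of $\beta$ or that of $\gamma$. This gives the last column and proves necessity in Theorem B.

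## 6. Quantized nilradicals

Put $\operatorname{ad}(k)x=k_{(2)}xS^{-1}(k_{(1)})$. Then
$$kx=(\operatorname{ad}(k_{(2)})x)\,k_{(1)},\qquad xk=k_{(1)}\operatorname{ad}(Sk_{(2)})x, \tag{8}$$
$$\Delta(\operatorname{ad}(k)x)=\operatorname{ad}(k_{(2)})x_{(1)}\otimes k_{(3)}x_{(2)}S^{-1}(k_{(1)}). \tag{9}$$
Also $\operatorname{ad}(E_j)x=E_jx-K_jxK_j^{-1}E_j$ and $\operatorname{ad}(F_j)x=[F_j,x]K_j$.

In this section $\Sigma=\{i\}$ for an arbitrary node $i$. Put $N_1=\operatorname{ad}(H)E_i\subset U^+$, $N_s=N_1^{\,s}$ and $N=\bigoplus_{s\ge0} N_s$. Let $\pi:U^{\ge0}\to H^{\ge0}=H\cap U^{\ge0}$ be the Hopf projection killing $E_i$. The next lemma is an instance of Radford's biproduct decomposition.

**Lemma 5.** *We have $N=\{x\in U^+:(\pi\otimes\mathrm{id})\Delta x=1\otimes x\}$ and $N/\hbar N=U(\mathfrak n)$.*

*Proof.* By (9), the elements of $N_1$ satisfy the displayed condition. Hence so do those of $N$. Multiplication $N\otimes(H\cap U^+)\to U^+$ is onto, by the formula for $\operatorname{ad}(E_j)$.

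For $x\in N$ and $k\in H\cap U^+$ we have $(\pi\otimes\mathrm{id})\Delta(xk)=k_{(1)}\otimes xk_{(2)}$. The map $k\otimes x\mapsto k_{(1)}\otimes xk_{(2)}$ is a bijection of $H^{\ge0}\otimes U^{\ge0}$ fixing $1\otimes U^{\ge0}$. So multiplication is also injective, and the first claim follows.

Thus $N$ is a direct summand of $U^+$. Its reduction is the subalgebra generated by the degree one part $\mathfrak n_1$ of $\mathfrak n$, which is $U(\mathfrak n)$. ∎

**Theorem C.** *For every $\mathfrak g$ and $i$ there is a unique $\operatorname{ad}(H)$-submodule $T_{\mathbb K}\subset\mathbb KN$ with the character of $\mathfrak n$ such that $\mathbb K\oplus T_{\mathbb K}$ is a right coideal.*

The proof works equally over $\mathbb C(q)$. Applied to each step of a chain of Levi subalgebras, this is the conjecture in the introduction of [Ma], which uses the opposite coproduct.

*Proof.* Let $V$ be the quantum adjoint module.

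*Existence.* Choose an $H$-invariant $v_0\in V$ reducing to the $i$th fundamental coweight. The inverse universal $R$-matrix $\mathcal S$ satisfies
$$(\Delta\otimes\mathrm{id})\mathcal S=\mathcal S_{23}\mathcal S_{13},\qquad \Delta(k)\mathcal S=\mathcal S\Delta^{\rm op}(k).$$
Its Cartan factor stands on the right and fixes $1\otimes v_0$. Hence
$$\Xi=\mathcal S(1\otimes v_0)=\sum_{\mu,s}x_{\mu,s}\otimes y_{\mu,s}v_0,$$
where the $x_{\mu,s}$ and $y_{\mu,s}$ are $\mathbb K$-bases of $U^+_\mu$ and $U^-_{-\mu}$ [CP, §8.3].

Let $Z$ be the span of the coefficients of $\Xi$ with respect to a basis of $V$. The first identity shows that $Z$ is a right coideal. The second gives $\Delta(k)\Xi=\Xi\,(k\otimes1)$ for $k\in H$. So $\Xi$ is invariant for the adjoint action tensored with $V$, and $Z$ is $\operatorname{ad}(H)$-stable.

We have $\dim Z_\mu=\dim U^-_{-\mu}v_0$. If $\mu\neq0$ and $[\mu]_i=0$, this is zero. If $[\mu]_i>0$, then $U^-_{-\mu}v_0=V_{-\mu}$, because this holds modulo $\hbar$. So $Z=\mathbb K\oplus T_{\mathbb K}$ with the required character. Since $\pi$ kills $T_{\mathbb K}$, Lemma 5 gives $T_{\mathbb K}\subset\mathbb KN$.

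*Uniqueness.* Use the Drinfeld pairing, which is nondegenerate on $U^+\times U^-$. Normalize it so that $\langle t,yy'\rangle=\langle t_{(1)},y\rangle\langle t_{(2)},y'\rangle$.

Let $T'$ be any solution, and let $t$ span its $\theta$-weight space. By the coideal property, $\langle t,yy'\rangle=0$ whenever $y$ has weight $-\mu$ with $\mu\notin\Psi\cup\{0\}$. So $\langle t,\cdot\rangle$ kills $U^-F_j^{\,n_j+1}$ for all $j$, and kills $F_jU^-$ for $j\ne i$.

Hence $\langle t,y\rangle=\psi(yv_\theta)$, where $v_\theta$ is the highest weight vector and $\psi$ is a functional on $V_0/\sum_{j\ne i}F_jV_{\alpha_j}$. This quotient is one-dimensional, so $t$ is unique up to a scalar.

The elements $t_{(1)}\langle t_{(2)},y'\rangle$ lie in $\mathbb K\oplus T'$. They represent the functionals $y\mapsto\psi(yw)$ for $w\in V$. For $0\ne w\in V_\mu$ with $\mu\in\Psi$ this functional is nonzero, as one sees modulo $\hbar$. So $t$ determines $T'$. ∎

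Put $T=T_{\mathbb K}\cap U$. Then $R\oplus T$ is a direct summand of $U$, so it is a right coideal over $R$.

**Lemma 6.** *If $i$ is admissible, then $T$ reduces to $\mathfrak n$ and $[T,T]\subseteq T+\hbar TT$.*

*Proof.* If $i$ is cominuscule, then $T=N_1$ and $\mathfrak n$ is abelian. Lemma 5 gives $[T,T]\subseteq\hbar N_2=\hbar TT$.

For node $1$ of $C_n$, the algebra $\mathfrak n=\mathfrak n_1\oplus\mathbb Ce_\theta$ is Heisenberg, and $\mathfrak n_1$ is the vector representation of $\mathfrak{sp}_{2n-2}$. By Lemma 5,
$$N_2/\hbar N_2\cong S^2\mathfrak n_1\oplus\mathbb Ce_\theta,\qquad N_3/\hbar N_3\cong S^3\mathfrak n_1\oplus\mathfrak n_1e_\theta .$$
Each is a sum of two non-isomorphic simple modules. Hence $T=N_1\oplus Rz$, with $z$ reducing to $e_\theta$, and $[N_1,N_1]\subseteq Rz+\hbar N_2$.

The submodules $zN_1$ and $N_1z$ both equal the second summand of $N_3$. So $[z,N_1]\subseteq N_1z\cap\hbar N_3=\hbar N_1z$. ∎

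## 7. Construction of the complexes

Fix a tower. Let $H_k$ be the Levi Hopf subalgebra obtained by omitting $i_1,\dots,i_k$. Apply Section 6 to the node $i_k$ in its component of $I\setminus\{i_1,\dots,i_{k-1}\}$, and call the resulting module $T^{(k)}$. It is $\operatorname{ad}(H_k)$-stable, since the generators $E_j,F_j$ of the other components act by zero. Put
$$T=\bigoplus_kT^{(k)},\qquad P_+=R\oplus T,\qquad P_-=\{t^*:t\in P_+\}.$$

The module $T$ has a weight basis $t_\beta$, $\beta\in\Psi$, reducing to the $e_\beta$. Both $P_\pm$ are right coideals, and $HP_\pm=P_\pm H$ by (8).

### 7.1. A PBW filtration

**Lemma 7.** *$P_+^{\,n}$ is spanned by the ordered monomials in the $t_\beta$ of length at most $n$. The same holds for $P_-$ and the $t_\beta^*$.*

*Proof.* Let $t\in T^{(l)}$ and $t'\in T^{(k)}$ with $l>k$. Then $\Delta t\in(R\oplus T^{(l)})\otimes H_k$. By (8),
$$[t,t']\in T^{(k)}+T^{(k)}T^{(l)}.$$
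Modulo $\hbar$ this commutator lies in $\mathfrak n$. By the classical PBW theorem its quadratic part is divisible by $\hbar$.

Together with Lemma 6, this gives $[T,T]\subseteq T+\hbar TT$. So the ordered monomials span $P_+^{\,n}$ modulo $P_+^{\,n-1}+\hbar P_+^{\,n}$. Now use induction and Nakayama's lemma. For $P_-$ apply $*$. ∎

In the cases of Theorem B, choose the increasing order of $\Sigma$ in type $A$, and any tower otherwise.

**Lemma 8.** *In the cases of Theorem B, $P_-P_+\subseteq P_+P_-H$.*

*Proof.* By the classical PBW theorem, $P_+P_-H\cap\hbar U=\hbar P_+P_-H$. So we may work over $\mathbb K$.

The algebra $U$ is a quotient of the Drinfeld double of $U^{\ge0}$. Hence for $x\in U^{\ge0}$ and $y\in U^{\le0}$,
$$yx=\sigma(x_{(1)},y_{(1)})\,x_{(2)}y_{(2)}\,\sigma'(x_{(3)},y_{(3)})$$
for certain bilinear forms $\sigma,\sigma'$ [KS, §8.2].

It therefore suffices to show that $\mathcal D=P_+H^{\ge0}=H^{\ge0}P_+$ is a subcoalgebra. Indeed, its image $\mathcal D_-$ under $*$ is then also a subcoalgebra, and $\mathcal D_-\mathcal D\subseteq\mathcal D\mathcal D_-\subseteq P_+P_-H$.

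In cases 2–4 all roots have degree at most $2$. For $t\in T$, the element $\Delta t-1\otimes t$ lies in $T\otimes U^{\ge0}$, and its second legs have degree at most $1$. Since $E_i\in T$ for all $i\in\Sigma$, the part of $U^{\ge0}$ of degree at most $1$ lies in $\mathcal D$. This settles these cases.

In type $A$ put $E_{[a,b]}=\operatorname{ad}(E_b\cdots E_{a+1})E_a$ and $K_{[a,b]}=K_a\cdots K_b$. By [OS, Proposition 3.3],
$$\Delta E_{[a,b]}=E_{[a,b]}\otimes K_{[a,b]}+1\otimes E_{[a,b]}+(1-q^{-2})\sum_{a\le j<b}E_{[a,j]}\otimes E_{[j+1,b]}K_{[a,j]} .$$
So the $H^{\ge0}$-bimodule $\mathcal D'$ generated by $1$ and the $E_{[a,b]}$ is a subcoalgebra. We show that $\mathcal D=\mathcal D'$.

The summand of $T$ belonging to $i\in\Sigma$ is spanned by the elements $\operatorname{ad}(E_a\cdots E_{i-1})E_{[i,b]}$ with $a\le i\le b$ and $a,\dots,i-1\notin\Sigma$. Hence $\mathcal D\subseteq\mathcal D'$.

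Conversely, $E_{[a,b]}\in T$ if $a\in\Sigma$. If $a\notin\Sigma$, then $E_a\in H^{\ge0}$, and for $a<b$ we have
$$E_{[a,b]}=E_{[a+1,b]}E_a-q^{-1}E_aE_{[a+1,b]}.$$
Induction on $b-a$ gives $\mathcal D'\subseteq\mathcal D$. ∎

Put $\mathcal U_1=P_-H$ in the Dolbeault case and $\mathcal U_1=(P_++P_-)H$ in the de Rham case. Set $\mathcal U_0=H$, $\mathcal U_n=\mathcal U_1^{\,n}$ and $\mathcal U=\bigcup_n\mathcal U_n$. Then $\mathcal U$ is the Hopf subalgebra quantizing $U(\mathfrak q)$, and it has the following property.

> **(PBW)** Each $\mathcal U_n$ is a right coideal and an $H$-bimodule. As a right $H$-module it is free on the ordered monomials of length at most $n$.

Spanning follows from Lemmas 7 and 8. For independence, reduce a relation modulo $\hbar$. By the classical PBW theorem all its coefficients lie in $\hbar H$. Divide by $\hbar$ and repeat.

### 7.2. From the filtration to a differential graded algebra

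The following argument is a relative form of Koszul duality for filtered algebras, in the spirit of Priddy [Pr].

Let $Y_k=(\mathcal U/H)^{\otimes_Hk}\otimes_HR$ and $\mathcal C^k=\operatorname{Hom}_H(Y_k,A)$. These normalized relative cochains form a differential graded algebra with $\mathcal C^0=B$, under the usual operations
$$\begin{aligned}(d\varphi)(u_0,\dots,u_k)={}&u_0\triangleright\varphi(u_1,\dots,u_k)+\sum_{j=1}^k(-1)^j\varphi(\dots,u_{j-1}u_j,\dots)\\&+(-1)^{k+1}\varphi(u_0,\dots,u_{k-1})\,\varepsilon(u_k),\end{aligned}$$
$$(\varphi\psi)(u_1,\dots,u_k,\mathbf w)=\varphi(u_{1(1)},\dots,u_{k(1)})\,\big(u_{1(2)}\cdots u_{k(2)}\triangleright\psi(\mathbf w)\big).$$
The action $\triangleleft$ on values makes $\mathcal C$ a $U$-module algebra and commutes with $d$.

Let $\mathcal F^s\mathcal C^k$ consist of the cochains that vanish on $\mathcal U_{n_1}\times\dots\times\mathcal U_{n_k}$ whenever $\sum n_j<s$. This filtration is preserved by $d$. It is multiplicative because the $\mathcal U_n$ are right coideals. Also $\mathcal C^k=\mathcal F^k\mathcal C^k$. Therefore
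$$\Omega^k=\mathcal C^k\big/\big(\mathcal F^{k+1}\mathcal C^k+d\,\mathcal F^k\mathcal C^{k-1}\big)$$
defines a covariant differential graded algebra with $\Omega^0=B$.

**Proposition 9.** *$\Omega$ is a quantization of $\Omega_{\mathfrak q}$, generated by $B$ and $dB$. In the de Rham case it is a $*$-quantization.*

*Proof.* **Flatness.** By (PBW), $Y_k$ has an $R$-basis of tensor products of nonempty ordered monomials. Total length filters $Y_k$ by $H$-lattices. The graded pieces $Y_{k,s}$ are lattices, so the filtration splits. Hence
$$\mathcal F^s\mathcal C^k/\mathcal F^{s+1}\mathcal C^k=\operatorname{Hom}_H(Y_{k,s},A).$$

The two outer terms of $d$ raise the filtration. So for $k\ge1$ the differential on $\mathcal F^k/\mathcal F^{k+1}$ is dual to the complex
$$Y_{k,k}\to Y_{k-1,k}\to\dots\to Y_{1,k}\to0$$
given by the inner terms.

Modulo $\hbar$, this is the degree $k$ part of the normalized bar complex of the polynomial algebra $S(\mathfrak q/\mathfrak l)$. That complex is exact except at the left end, where the kernel is $\Lambda^k(\mathfrak q/\mathfrak l)$. By Nakayama's lemma our complex is also exact except at the left end. It splits over $H$, and its left kernel $Z_k$ reduces to $\Lambda^k(\mathfrak q/\mathfrak l)$. Consequently
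$$\Omega^k=\operatorname{Hom}_H(Z_k,A).$$

This module is free over $R$ and reduces to $\Omega^k_{\mathfrak q}$. The identification is induced by antisymmetrization of cochains, the standard differential graded algebra map to the Chevalley–Eilenberg complex. So $\Omega$ is a quantization.

**Generation.** The subalgebra generated by $B$ and $dB$ is $\triangleleft$-stable and maps onto $\Omega_{\mathfrak q}$. Each isotypic component of $\Omega$ is finitely generated over $R$. By Nakayama's lemma this subalgebra is all of $\Omega$.

**The involution.** For the $1$-cochains $\varphi=\sum a\,db$ and $\varphi^\dagger=\sum(db^*)a^*$ we have
$$\varphi^\dagger(u)=-\,u_{(2)}\triangleright\big(\varphi(u_{(1)}^{\,*})^*\big).$$
Indeed, both sides equal $\sum\big(u\triangleright(b^*a^*)-b^*(u\triangleright a^*)\big)$.

A $1$-cochain is zero in $\Omega^1$ exactly when it vanishes on $\mathcal U_1$. In the de Rham case $\mathcal U_1$ is a $*$-stable right coideal. So $*$ is well defined on $\Omega^1$.

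It therefore extends to the maximal prolongation $\widetilde\Omega$ of $\Omega^1$. This is the universal differential graded algebra of $B$ modulo the differential ideal generated by the relations of $\Omega^1$. Its reduction is defined by the relations $f\,dg=(dg)f$ and their differentials, so it is the de Rham complex of $X$.

Thus the surjection $\widetilde\Omega\to\Omega$ is an isomorphism modulo $\hbar$. Since $\Omega$ is free, the kernel is $\bigcap_n\hbar^n\widetilde\Omega$. This is $*$-stable, so $*$ descends to $\Omega$. ∎

This completes the proofs of Theorems A and B.

**Remark.** Sections 6 and 7 work unchanged over $\mathbb Q[q]_{(q-1)}$, with $q-1$ in place of $\hbar$. The complexes therefore specialize to covariant calculi of classical dimension at every transcendental real $q>0$.

### 7.3. The semiclassical limits

**Proposition 10.** *The products $\circ$ arising from quantizations of the Dolbeault complex are exactly the products (5) attached to towers.*

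*Proof.* By Proposition 3, it suffices to identify the limit of the complex built from a given tower. Let $\mathfrak n^{(k)}$ be the reduction of $T^{(k)}$. Each $R\oplus T^{(k)}$ is an $\operatorname{ad}(H)$-stable right coideal. So the corresponding decomposition of $\Omega^1$ is one of bimodules, and $\mathfrak n\circ\mathfrak n^{(k)}\subseteq\mathfrak n^{(k)}$.

Let $j$ be the first node supplied by Proposition 3, and suppose that $j\ne i_1$. Let $\beta$ be the sum of the simple roots on the path from $i_1$ to $j$, omitting $\alpha_j$. By (5), $e_\beta\circ e_{\alpha_j}$ is a nonzero element of $\mathfrak n^{(1)}$. But $e_{\alpha_j}$ lies in another summand, a contradiction. So $j=i_1$, and we continue by induction on the components of $I\setminus\{i_1\}$. ∎

The same argument shows that the product determines the first node. For the full flag manifold of type $A_n$, the number $c_n$ of products therefore satisfies $c_n=\sum_{i=1}^nc_{i-1}c_{n-i}$ with $c_0=1$. This is the Catalan recursion.

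For example, $A_3$ has five limits, whereas the computations with root vectors in [OS] gave two calculi of classical dimension. For $B_2=C_2$ there are two limits, although only one reduced word gives a first-order calculus [CHP].
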